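\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
{\theorembodyfont{\upshape}\newtheorem{example}[lemma]{Example}}
{\theorembodyfont{\upshape}\newtheorem{note}[lemma]{Note}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Id}{{\bf 1}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmd}{\,{\rm d}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cX}{{\cal X}}
\newcommand{\lam}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\kap}{\kappa}
\newcommand{\gam}{\gamma}
\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\Proof}{\underbar{Proof}{\hskip 0.1in}}
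\title{EIGENVALUES OF \\ A GENERIC ELLIPTIC SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We settle a conjecture of Davies about the eigenvalue counting
function $N(E)$ of a non-self-adjoint first order system with a
piecewise continuous coefficient. The predicted leading term, given by
the perimeter of a convex set, is correct for almost every
coefficient, and we obtain such a law for all boundary conditions. The
predicted bounded remainder is not correct: any given improvement on
$o(E)$ fails for almost every coefficient, although a power can be
saved in H\"older classes. If genericity is understood in the sense of
Baire then even the leading term fails, in every class $C^s$,
$0\leq s\leq\infty$.
\par
keywords: non-self-adjoint operators, elliptic systems, Weyl law,
prevalence, random perturbations, Darboux transformations.
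\end{abstract}

\section{Introduction}

Let $L$ be the operator in $L^2((0,1),\C^n)$ given by
\[
(Lf)(x):=A(x)f'(x),\qquad Sf(0)+Tf(1)=0 .
\]
Here $A$ is a piecewise continuous complex $n\times n$ matrix function
with bounded inverse $B:=A^{-1}$, and the ranges of the matrices $S,T$
together span $\C^n$. If $U(z,x)$ solves $U'=zBU$ with $U(z,0)=\Id$,
then the eigenvalues of $L$ are the zeros of
\[
F(z):=\det\left(S+TU(z,1)\right).
\]
We write $N(E)$ for the number of zeros in $|z|\leq E$, counted with
multiplicity. The boundary conditions enter our results only through
the integers $p:=\dim{\rm Ker}\,S$ and $q:={\rm rank}\,T$, which
satisfy $p\leq q$.

\begin{example}\label{dirichlet}
If $f(0)$ and $f(1)$ are confined to subspaces of dimensions $p$ and
$n-p$, then $q=p$. The case $p=q=1$ covers the conditions
$f(0)\in\C u$, $\langle f(1),v\rangle=0$. Periodic conditions have
$p=0$ and $q=n$.
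\end{example}

For $p=q=1$ and generic piecewise constant $A$, Davies
\cite[Theorem 11]{dav} proved that
\begin{equation}
N(E)=\frac{E}{2\pi}\int_0^1b(x)\rmd x+O(1),\label{davies}
\end{equation}
where $b(x)$ is the perimeter of the convex hull of the eigenvalues of
$B(x)$. He conjectured that (\ref{davies}) is also generically true
for piecewise continuous $A$, \cite[Conjecture 12]{dav}. In a function
space the word `generic' has two standard meanings, one based on
measure and the other on category, and we decide the conjecture for
both.

Our main result, Theorem \ref{main}, is that the leading term in
(\ref{davies}) is correct for almost every $A$. More precisely, an
explicit law $N(E)=WE+o(E)$ holds almost surely, for any boundary
conditions, once an arbitrary piecewise continuous coefficient has
been perturbed by a random Fourier series whose terms decay more
slowly than every exponential. We also find the angular distribution
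of the eigenvalues. No smoothness, diagonalizability or transversality
is assumed. For Lipschitz coefficients the remainder is
$O(E^{1/2+\eps})$, by Theorem \ref{holder}.

The later sections show that Theorem \ref{main} is sharp when
$1\leq p=q\leq n-1$, which includes the setting of the conjecture.
Given any $\rho(E)=o(E)$, almost no piecewise continuous coefficient
has remainder $O(\rho(E))$ (Theorem \ref{norate}). The remainder is
unbounded even for almost every smooth coefficient, and the leading
term may be wrong if the Fourier series decays exponentially (Theorem
\ref{analytic}). Finally, $N(E)/E$ has no limit for a residual set of
coefficients in each class $C^s$ (Theorem \ref{baire}).

The classical theory of such systems, \cite{bl,lm}, requires the
differences of the eigenvalues of $B(x)$ to have constant arguments.
The work closest to ours is that of Hager \cite{hag} and Sj\"ostrand
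\cite{sj1} on Weyl laws for randomly perturbed operators, and
especially that of Bordeaux Montrieux \cite{bm}, who proved an almost
sure Weyl law, with remainder of square root size up to a logarithm,
for elliptic systems on the circle; see also \cite{bms}. His theorem
concerns smooth operators of order at least two with random lower
order terms, in sectors where a Poisson bracket does not vanish, so it
does not reach (\ref{davies}). We take from this school the plan of
finding one perturbation for which a determinant is not small, and
then spreading the estimate by complex analysis. That analytic
coefficients can violate a Weyl law is a familiar phenomenon,
\cite{sj2}.

\section{The function $F(z)$}

Fix a partition of $[0,1]$ into finitely many intervals, called
pieces. For $s=0,1,\ldots,\infty$ let $\cX^s$ be the space of matrix
functions which are $C^s$ on the closure of each piece, and let
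$\cE^s$ be the open subset of those with a bounded inverse. Statements
about all $x$ include the one-sided limits. A subset of $\cX^s$ is
{\it shy} if it lies in a Borel set all of whose translates are null
for some compactly supported probability measure on $\cX^s$. Shy sets
have empty interior and are closed under countable unions,
\cite{chr,hsy}. `Almost every' means outside a shy set.

Let $\lam_1(x),\ldots,\lam_n(x)$ be the eigenvalues of $B(x)$, let
$\lam_J:=\sum_{j\in J}\lam_j$, and let $K_k(x)$ be the convex hull of
the $\lam_J(x)$ with $|J|=k$. We put
\[
h_k(x,z):=\max_{|J|=k}\Re(z\lam_J(x)),\qquad
H(z):=\max_{p\leq k\leq q}\int_0^1h_k(x,z)\rmd x .
\]
Then $H(z)=\max_{\zeta\in K}\Re(z\zeta)$, where $K$ is the convex hull
of the Minkowski integrals $\int_0^1K_k(x)\rmd x$, $p\leq k\leq q$.
Cauchy's formula for the perimeter $b(K)$ gives
\[
W:=\frac{b(K)}{2\pi}=\frac1{2\pi}\int_0^{2\pi}H(\rme^{i\theta})\rmd\theta ,
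\]
the perimeter of a segment being twice its length. This number depends
continuously on $A\in\cE^0$. If $p=q$ then $2\pi W=\int_0^1b(x)\rmd x$
with $b(x):=b(K_p(x))$, in agreement with (\ref{davies}).

We study $N$ by means of the increasing function
\[
M(r):=\frac1{2\pi}\int_0^{2\pi}\log|F(r\rme^{i\theta})|\rmd\theta .
\]
For fixed $r$, the value $M(r)\in[-\infty,\infty)$ is continuous under
locally uniform convergence of $F$. If $F\not\equiv0$ then Jensen's
formula states that
\begin{equation}
M(r)-M(1)=\int_1^rN(t)\frac{\rmd t}{t}.\label{jensen}
\end{equation}
Suppose that $|M(r)-Wr|\leq\Delta\leq E/4$ on $[E/2,2E]$. Comparing
$N(E)$ with its averages over $[E-t,E]$ and $[E,E+t]$, where
$t=(E\Delta)^{1/2}$, we obtain
\begin{equation}
N(E)=WE+O\big((E\Delta)^{1/2}\big).\label{tauber}
\end{equation}

Put $\Phi(Y):=\det(S+TY)$. We can change basis so that the range of
$S$ is spanned by the first $n-p$ coordinate vectors and that of $T$
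by the last $q$. Hence there are $c\neq0$ and invertible matrices
$G_1,G_2$ such that
\begin{equation}
\Phi(Y)=c\sum_J\det\,(G_1YG_2)_{JJ},\label{minors}
\end{equation}
where $J$ runs over the sets which contain the last $p$ indices and
are contained in the last $q$. In terms of exterior powers,
\begin{equation}
|\Phi(Y)|\leq C\max_{p\leq k\leq q}\|\Lambda^kY\|.\label{ext}
\end{equation}

We write $U_I$ for the transfer matrix of $U'=zBU$ across an interval
$I$. Its exterior power $\Lambda^kU_I$ is the transfer matrix of
$y'=zB^{(k)}y$, where $B^{(k)}$ depends linearly on $B$ and has
eigenvalues $\lam_J$, $|J|=k$. The next lemma is a standard cone
estimate.

\begin{lemma}\label{cone}
Let $Y$ be the transfer matrix of $y'=(D(x)+G(x))y$ across $I$, where
$D$ is continuous and diagonal, $d_j:=\Re D_{jj}$, and $\|G\|\leq\eta$
with $\eta>0$. Then $\log\|Y\|\leq\int_I(\max_jd_j+\eta)$. If $\mu$ is
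a continuous function such that $\mu<\max_jd_j$ and
$|\mu-d_j|\geq\eta$ for all $j$, then $\log\|Y\|\geq\int_I\mu$.
\end{lemma}

\Proof The upper bound follows by differentiating $|y|^2$. For the
lower bound write $y=y_++y_-$ according to the signs of $d_j-\mu$,
which do not change on $I$. The function $\phi=|y_+|^2-|y_-|^2$
satisfies
\[
\phi'/2\geq(\mu+\eta)|y_+|^2-(\mu-\eta)|y_-|^2-\eta|y|^2=\mu\phi ,
\]
and we apply this to a solution for which $y_-$ initially vanishes.

\begin{lemma}\label{frozen}
Let $\cF\subset\cE^0$ be compact and $\eps>0$. There exist $C_\eps$
and a subdivision of the pieces into finitely many intervals $I$ such
that
\[
\Big|\log\|\Lambda^kU_I\|-\int_Ih_k(x,z)\rmd x\Big|\leq\eps|z||I|+C_\eps
\]
for all $A\in\cF$ and all $z$, $k$ and $I$.
\end{lemma}

\Proof Let $\eta>0$ and $x_0\in I$. Schur triangularization followed
by a diagonal scaling conjugates $B^{(k)}(x_0)$ to within $\eta/2$ of
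a diagonal matrix, with a condition number bounded in terms of $\eta$
and $\cF$. If $I$ is short enough then, by equicontinuity, the same
conjugation brings $B^{(k)}(x)$ within $\eta$ of that matrix, and
$|h_k(x,z)-h_k(x_0,z)|\leq\eta|z|$, for all $x\in I$. We apply Lemma
\ref{cone} with $\eta|z|$ in place of $\eta$ and with $\mu$ constant.
Each of the at most $2^n$ numbers $d_j$ excludes an interval of length
$2\eta|z|$, so we can take
$\mu\geq h_k(x_0,z)-(2^{n+1}+1)\eta|z|$. It remains to choose $\eta$
small.

\medskip
Together with (\ref{ext}) this shows that every $A\in\cE^0$ satisfies
\begin{equation}
\log|F(z)|\leq H(z)+o(|z|),\qquad M(r)\leq Wr+o(r).\label{upper}
\end{equation}
The argument is that of the upper bound in the Krein--de Branges
formula, \cite{rom}. With more regularity we can do better.

\begin{lemma}\label{simple}
Let $0<s\leq1$. Suppose that $B$ is H\"older continuous of order $s$
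on each piece and has simple eigenvalues for all $x$. If $I$ lies in
a piece and $r=|z|$ is large, then
\[
\log\|\Lambda^kU_I\|\leq\int_Ih_k(x,z)\rmd x+C(1+r^{1-s}|I|).
\]
If also
\begin{equation}
|\Re z(\lam_j(x)-\lam_l(x))|\geq C_0r^{1-s}\qquad(x\in I,\ j\neq l)\label{gap}
\end{equation}
then the reverse inequality holds with $-C$ in place of $C$. The
constants depend only on the H\"older norm of $B$ and on the minimal
separation of its eigenvalues.
\end{lemma}

\Proof On each piece $B=VDV^{-1}$, where $D$ is diagonal and
$V,V^{-1},D$ have controlled H\"older norms. To see this, choose
eigenvectors on a bounded number of short intervals and match them at
the division points by constant factors. Mollifying $V$ on the scale
$1/r$ gives $V_r$ with $\|V_r-V\|\leq Cr^{-s}$ and
$\|V_r'\|\leq Cr^{1-s}$. Therefore $\Lambda^k(V_r^{-1}U)$ solves
$y'=(zD^{(k)}+G)y$ with $\|G\|\leq\eta:=C_0r^{1-s}/2$, for a suitable
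$C_0$. Under (\ref{gap}) the largest $\Re z\lam_J$ exceeds the others
by at least $2\eta$. Both claims now follow from Lemma \ref{cone},
with $\mu=h_k-\eta$.

\section{Small Perturbations}

The matrices $U_I$ are individually as large as $H$ predicts, but
there may be cancellation in their product. We show that a very small
perturbation of degree $O(|z|)$ removes it.

\begin{lemma}\label{kicks}
There is $c>0$, depending only on $S,T$, with the following property.
Given $0<\del\leq1$ and matrices $Y_1,\ldots,Y_m$, there exist
$X_0,\ldots,X_m$ of norm at most $\del$ such that
\[
\big|\Phi\big((\Id+X_m)Y_m\cdots(\Id+X_1)Y_1(\Id+X_0)\big)\big|
\geq(c\del^n)^{m+1}\max_{p\leq k\leq q}\prod_{j=1}^m\|\Lambda^kY_j\|.
\]
\end{lemma}

\Proof By aligning singular value decompositions we find unitary
$g_1,\ldots,g_{m-1}$ such that $Y=Y_mg_{m-1}\cdots g_1Y_1$ satisfies
$\|\Lambda^kY\|=\prod_j\|\Lambda^kY_j\|$ for all $k$. There are
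$g_0,g_m$, of norm at most a constant $C\geq1$, for which
$G_1g_mYg_0G_2$ is the diagonal matrix of the singular values of $Y$
in increasing order. The minors in (\ref{minors}) are then
non-negative, so $|\Phi(g_mYg_0)|\geq c\|\Lambda^kY\|$ for
$p\leq k\leq q$. Now put $X_j=t(g_j-\Id)$. The expression to be
estimated becomes a polynomial in $t$ of degree at most $n(m+1)$. Its
maximum modulus on the circle $|t|=\rho:=\del/(C+1)$ is at least
$\rho^{n(m+1)}$ times its modulus at $t=1$.

\medskip
Given $c_0>0$ and $r=|z|$, a {\it grid} is a subdivision of the pieces
into intervals $I_j$ with lengths between $c_0/r$ and $2c_0/r$. A
{\it block} is a union of consecutive grid intervals.

\begin{lemma}\label{onepoint}
Let $\cF\subset\cE^0$ be compact. There exist $c_0$ and $C_1$ such
that the following holds for all $A\in\cF$, all large $r=|z|$ and all
$0<\del<1/2$. If a grid is divided into $m$ blocks $I$, then there is
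a matrix trigonometric polynomial $P$ of period $1$ and degree at most
$C_1r$, with $\|P\|_\infty\leq\del$, such that $A+P\in\cE^0$ and
\[
\log|F_{A+P}(z)|\geq\max_{p\leq k\leq q}\sum_I\log\|\Lambda^kU_I\|
-C_1m\log(1/\del).
\]
Here $U_I$ refers to the unperturbed coefficient $A$.
\end{lemma}

\Proof We claim that any matrices $X_j$ with $\max_j\|X_j\|\leq1/C$
can be realized exactly: there is $P$ of degree at most $C_1r$, with
$\|P\|_\infty\leq C\max_j\|X_j\|$, such that
\begin{equation}
U_{I_j}(A+P)=(\Id+X_j)U_{I_j}(A)\quad\mbox{for all $j$.}\label{realize}
\end{equation}
The lemma follows from this and Lemma \ref{kicks}, used with a small
multiple of $\del$. The factor $\Id+X_0$ can be moved past $U_{I_1}$,
because that matrix and its inverse are bounded.

Let $\|A\|_\infty,\|B\|_\infty\leq\kap$ on $\cF$. For a sequence
$Y=(Y_j)$ of matrices, with the maximum norm, define
$\tilde Y(x)=A(x)Y_jA(x)$ on $I_j$. Let $P_Y$ be the Fej\'er mean of
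$\tilde Y$ of degree $\ell=\lfloor C_1r\rfloor$, so that
$\|P_Y\|_\infty\leq\kap^2\|Y\|$. Put
\[
\Psi(Y)_j:=\frac{\Id-U_{I_j}(A+P_Y)U_{I_j}(A)^{-1}}{z|I_j|}.
\]
The map $\Psi$ vanishes at $0$, is holomorphic for
$\|Y\|<1/(2\kap^3)$, and is bounded there in terms of $\kap$ alone,
provided $c_0\leq1$. Its derivative at $0$ is
\[
(\Psi'(0)Y)_j=\frac1{|I_j|}\int_{I_j}\Gamma(x)B(x)P_Y(x)B(x)\Gamma(x)^{-1}\rmd x,
\]
where $\Gamma(x)=\Id+O(c_0)$ is the transfer matrix from $x$ to the
right end of $I_j$. The tail estimate for the Fej\'er kernel gives,
for $x\in I_j$,
\[
\|P_Y(x)-\tilde Y(x)\|\leq C\|Y\|\Big({\rm osc}_{I_j}A+
\min\Big\{1,\frac1{\ell\,{\rm dist}(x,\partial I_j)}\Big\}\Big).
\]
The mean of the last term over $I_j$ is small if $C_1c_0$ is large,
and $B\tilde YB=Y_j$ on $I_j$. Choosing $c_0$ small, then $C_1$ large
and then $r$ large, we obtain $\|\Psi'(0)-{\rm id}\|\leq1/4$. By
Cauchy's estimates $\|\Psi'(Y)-{\rm id}\|\leq1/2$ on a ball whose
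radius depends only on $\kap$. The contraction principle now solves
$\Psi(Y)_j=-X_j/(z|I_j|)$ with $\|Y\|\leq2\max_j\|X_j\|/c_0$, and this
is (\ref{realize}).

\medskip
To pass from one perturbation to most perturbations we use an
inequality of Cartan--Remez type. The reduction to rays is as in
\cite{bg}. We give $\C^d$ the maximum norm.

\begin{lemma}\label{remez}
Let $\cC\subset\C^d$ be a convex body of diameter at most $\rho$, let
$w_0\in\cC$, and let $R\geq4$. Suppose that $f$ is holomorphic and
satisfies $|f|\leq\rme^\Delta|f(w_0)|\neq0$ in the ball with centre
$w_0$ and radius $R\rho$. If $\nu\geq2\Delta/\log R>0$, then the mean
of $|f(w_0)/f|^{1/(2\nu)}$ over $\cC$ is at most $Cd$, where $C$ is an
absolute constant.
\end{lemma}

\Proof Normalized Lebesgue measure on $\cC$ is an average, over
$w_1\in\partial\cC$, of the measures $2d\,t^{2d-1}\rmd t$ on the
segments $w_0+t(w_1-w_0)$, $0\leq t\leq1$. It is therefore enough to
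bound $\int_0^1|g|^{-1/(2\nu)}\rmd t$ when $g(0)=1$ and
$|g|\leq\rme^\Delta$ in $|t|<R$.

By Jensen's formula $g$ has at most $\nu$ zeros $a$ in $|t|<R^{1/2}$.
Let $g_1$ be $g$ divided by the corresponding Blaschke factors for the
disc $|t|<R$. Then $|g_1|\leq\rme^\Delta$ and $|g_1(0)|\geq1$.
Harnack's inequality for $\Delta-\log|g_1|$ in $|t|<R^{1/2}$ gives
$\log|g_1(t)/g_1(0)|\geq-4\Delta R^{-1/2}\geq-2\nu$ for $|t|\leq1$.
Hence
\[
|g(t)|\geq\rme^{-2\nu}\prod_a\frac{|t-a|}{2|a|}\qquad(0\leq t\leq1).
\]
Since $\int_0^1|2a/(t-a)|^{1/2}\rmd t$ is bounded uniformly in $a$,
H\"older's inequality completes the proof.

\section{Spectral Asymptotics}

Let $\sig_j>0$, $j\in\Z$, be summable, and put
\begin{equation}
Q(x):=\sum_{j\in\Z}\sig_j\xi_j\rme^{2\pi ijx},\label{noise}
\end{equation}
where the entries of the matrices $\xi_j$ are independent and
uniformly distributed in the square $[-1,1]+i[-1,1]$.

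\begin{theorem}\label{main}
Let $\log\sig_j=o(|j|)$ as $|j|\to\infty$, let $A_0\in\cX^0$ be
arbitrary, and put $A=A_0+Q$. Almost surely on the event $A\in\cE^0$,
one has
\begin{equation}
N(E)=\frac{b(K)}{2\pi}E+o(E).\label{weyl}
\end{equation}
Moreover the measures $E^{-1}\sum_{F(z)=0}\del_{z/E}$ converge vaguely
to $(2\pi)^{-1}\nabla^2H$. In particular these statements hold for
almost every $A\in\cE^s$, for each $s=0,1,\ldots,\infty$.
\end{theorem}

\Proof It suffices to work on the event $\Omega$ that
$\|A^{-1}\|_\infty\leq\kap$, for fixed $\kap$. The possible values of
$A$ with $\|A^{-1}\|_\infty\leq2\kap$ form a compact set $\cF$. Given
$\eps>0$, take the subdivision of Lemma \ref{frozen}, and let $m$ be
the number of its intervals. For a large integer $r$ choose a grid in
which these intervals are blocks, and put $\del=\rme^{-\eps r/m}$.

Let $w\in\C^d$, $d=O(r)$, list the entries of $\sig_j\xi_j$ for
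$|j|\leq C_1r$. For large $r$ all of these $\sig_j$ exceed $\del$. We
may therefore cut the range of $w$ into cells, each a product of
squares with sides between $2\del$ and $4\del$. We condition on the
remaining $\xi_j$ and on the cell $\cC$ containing $w$, so that $w$ is
uniformly distributed in $\cC$. Let $A_*$ be the coefficient at the
centre of $\cC$, with associated quantities $H_*$ and $W_*$. Only
cells which meet $\Omega$ matter, and for these $A_*\in\cF$, because
$\|A-A_*\|_\infty=O(r\del)$.

Fix $z=r\rme^{i\theta}$. Lemmas \ref{frozen} and \ref{onepoint},
applied to $A_*$, provide $w_0\in\cC$ such that
\[
\log|F_{w_0}(z)|\geq\phi(\theta):=H_*(z)-C\eps r
\]
for large $r$, with $C$ independent of $\eps$. For
$|w-w_0|<6\del^{1/2}$ the inverse of the coefficient is bounded by
$3\kap$, so $F_w(z)$ is holomorphic in $w$ and
$|F_w(z)|\leq\rme^{Cr}$. We apply Lemma \ref{remez} with $\rho=6\del$,
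$R=\del^{-1/2}$ and $\Delta=O(r)$. The conditional expectation then
satisfies
\begin{equation}
{\bf E}\exp\left(\frac{\phi(\theta)-\log|F(r\rme^{i\theta})|}{2\nu(\theta)}\right)
\leq Cr,\label{moment}
\end{equation}
where $\nu(\theta)=Cm/\eps$ does not depend on $r$.

We integrate (\ref{moment}) against the probability measure
proportional to $\nu(\theta)\rmd\theta$, and use Jensen's and Markov's
inequalities. This gives
\begin{equation}
2\pi M(r)\geq\int_0^{2\pi}\phi(\theta)\rmd\theta
-6\log r\int_0^{2\pi}\nu(\theta)\rmd\theta\label{markov}
\end{equation}
outside an event of conditional probability $O(r^{-2})$, uniformly in
the conditioning. By the Borel--Cantelli lemma, (\ref{markov}) holds
for all large integers $r$, almost surely on $\Omega$. Now $W_*\to W$,
$M$ is increasing and $\eps$ is arbitrary, so $\liminf M(r)/r\geq W$.
With (\ref{upper}) and (\ref{tauber}) this proves (\ref{weyl}).

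The functions $E^{-1}\log|F(Ez)|$ are bounded above by $H(z)+o(1)$
locally uniformly, and their integrals over discs centred at $0$
converge to those of $H$. They therefore converge to $H$ in
$L^1_{\rm loc}$, and taking Laplacians gives the second assertion. For
the last, choose $\sig_j=\exp(-\log^2(2+|j|))$. The law of $Q$ then
has compact support in every $\cX^s$.

\begin{note}
In polar coordinates $\nabla^2H=(h+h'')(\theta)\rmd r\rmd\theta$,
where $h(\theta)=H(\rme^{i\theta})$. Thus an arc of $\partial K$ of
length $\ell$ contributes $\ell E/2\pi$ eigenvalues, whose complex
conjugates lie in the directions normal to that arc. If $K$ is a
polygon we recover the finitely many rays of \cite{dav}.
\end{note}

\begin{note}
For $p<q$ the maximum over $k$ in the definition of $H$ has to be
taken after integrating in $x$. If it is taken before, then for $p=0$
and $q=n$ one gets $2\int\sum_j|\lam_j|$ in place of $b(K)$. That is
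the constant of \cite[Theorem 14]{dav}, where it is assumed that none
of the possible terms of an exponential sum is absent. By
(\ref{minors}), however, only terms with the same $k$ on every piece
occur. For example, if $n=1$ and $ST\neq0$ then
$F(z)=S+T\exp(z\int B)$ and $b(K)=2|\int B|$.
\end{note}

\begin{theorem}\label{holder}
Suppose in addition that $A_0$ is H\"older continuous of order
$s\in(0,1]$ on each piece, that $\sum|j|\sig_j<\infty$, and that
$\log\sig_j=O(|j|^\eps)$ for every $\eps>0$. Almost surely on the
event that $A\in\cE^0$ and $A(x)$ has simple eigenvalues for all $x$,
one has
\[
N(E)=WE+O(E^{1-s/2+\eps})
\]
for every $\eps>0$. If $s>1/2$ then this event has probability one.
\end{theorem}

\Proof We repeat the last proof with $\del=\exp(-r^\eps)$, where
$\eps<s$, and with $R=4$. In the definitions of $\Omega$ and $\cF$ we
also require the eigenvalues of $B(x)$ to be separated by at least
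$1/\kap$ and $1/(2\kap)$ respectively. Coefficients for which $w$ is
within $24\del$ of $\cC$ differ from $A_*$ by $O(r^2\del)$ in the
Lipschitz norm. For these, Lemma \ref{simple} gives
\[
\log|F_w(z)|\leq H_*(z)+Cr^{1-s}.
\]

Call a grid interval bad for $\theta$ if (\ref{gap}) fails on it for
$A_*$ and $z=r\rme^{i\theta}$. The eigenvalues vary by $O(r^{-s})$ on
a grid interval, so each interval is bad only for a set of $\theta$ of
measure $O(r^{-s})$. We take as blocks the individual bad intervals
and the maximal runs of other intervals within a piece. Their number
$m(\theta)$ satisfies $\int m(\theta)\rmd\theta\leq Cr^{1-s}$. On a
bad interval both $\log\|\Lambda^kU_I\|$ and $\int_Ih_k$ are $O(1)$,
and on the other blocks the lower bound of Lemma \ref{simple} applies.
Lemmas \ref{onepoint} and \ref{remez} therefore give (\ref{moment})
with
\[
\nu(\theta)=C(r^{1-s}+m(\theta)r^\eps),\qquad
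\phi(\theta)=H_*(z)-\nu(\theta).
\]
Since $W_*-W=O(r\del)$, we deduce from (\ref{markov}) and Lemma
\ref{simple} that $M(r)=Wr+O(r^{1-s+\eps}\log r)$. We then apply
(\ref{tauber}).

The matrices which are singular or have a repeated eigenvalue form an
algebraic set of real dimension $2n^2-2$. Given the other $\xi_j$, the
values of $\xi_0$ for which $A$ meets this set have Hausdorff
dimension at most $2n^2-2+1/s$. They form a null set if $s>1/2$.

\section{The Remainder}

In the rest of the paper we assume that $1\leq p=q\leq n-1$. We write
$b(x)=\beta(A(x))$, so that $\beta$ is a continuous function of an
invertible matrix.

\begin{lemma}\label{strict}
Let $0<\tau<\|Z^{-1}\|^{-1}$, and let $\beta_\tau(Z)$ be the mean of
$\beta(Z+t\Id)$ over $|t|=\tau$. Then $\beta_\tau(Z)\geq\beta(Z)$, and
the inequality is strict if $\beta(Z)>0$.
\end{lemma}

\Proof Let $a_j$ be the eigenvalues of $Z$ and
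$\lam_J(t)=\sum_{j\in J}(a_j+t)^{-1}$. Then $\beta(Z+t\Id)$ is the
integral over $\theta$ of the subharmonic function
$\max_{|J|=p}\Re\rme^{i\theta}\lam_J(t)$, and this gives the
inequality. If $\beta(Z)>0$ then for some $\theta$ the maximum at
$t=0$ is attained by two sets $J,J'$ with
$\lam_J(0)\neq\lam_{J'}(0)$. Equality in the mean value inequality for
this $\theta$ would force
$\Re\rme^{i\theta}(\lam_J-\lam_{J'})=0$ on $|t|=\tau$. The rational
function $\lam_J-\lam_{J'}$ would then be constant, which is
impossible because it vanishes at infinity but not at $0$. So the
inequality is strict for this $\theta$, and by continuity for all
nearby $\theta$.

\begin{theorem}\label{norate}
Let $\rho$ be a positive increasing function with $\rho(E)=o(E)$. The
set of $A\in\cE^0$ for which $N(E)=WE+O(\rho(E))$ is shy in $\cX^0$.
In particular (\ref{davies}) is false for almost every $A\in\cE^0$.
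\end{theorem}

\Proof If $W=0$ then $A(0)$ has a repeated eigenvalue. Adding a random
constant shows that such coefficients form a shy set. Put
$\rho_1(r)=1+\int_1^r\rho(t)t^{-1}\rmd t=o(r)$. By (\ref{jensen}) each
of the other coefficients in question lies in one of the increasing
closed sets $\cS_j$ defined by
\[
\|A\|_\infty,\|A^{-1}\|_\infty\leq j,\qquad W\geq1/j,\qquad
|M(r)-Wr|\leq j\rho_1(r)\ \mbox{ for all $r\geq1$}.
\]
Put $e_l(x)=\rme^{2\pi ilx}\Id$. We claim that for each $j$ there is
$\ell_j$ such that, whenever $A\in\cS_j$, one has
$A+2^{-j}e_l\in\cS_j$ for at most half of the
$l\in\{1,\ldots,\ell_j\}$.

Let ${\cal Z}$ be the compact set of matrices with
$\|Z\|,\|Z^{-1}\|\leq j$. If $f$ is continuous on
${\cal Z}\times\R/\Z$ and has mean zero in its second variable, then
\begin{equation}
\lim_{\ell\to\infty}\frac1\ell\sum_{l=1}^\ell\,\sup_{0\leq x\leq1}
\Big|\int_0^xf(A(y),ly)\rmd y\Big|=0\label{bessel}
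\end{equation}
uniformly over measurable $A:[0,1]\to{\cal Z}$. Indeed, by uniform
approximation we may take $f(Z,y)=g(Z)\rme^{2\pi i\nu y}$ with
$\nu\neq0$. For fixed $x$ we use Bessel's inequality, and the
integrals are uniformly Lipschitz in $x$.

Suppose that the claim fails for some $j$, and put $\tau=2^{-j}$. We
apply (\ref{bessel}) to the entries of
$(Z+\tau\rme^{2\pi iy}\Id)^{-1}-Z^{-1}$ and to
$\beta(Z+\tau\rme^{2\pi iy}\Id)-\beta_\tau(Z)$. This produces a
sequence of pairs $A$ and $\tilde A=A+\tau e_l$, both in $\cS_j$,
along which
\[
\sup_x\Big\|\int_0^x(\tilde B-B)\Big\|\to0,\qquad
2\pi(\tilde W-W)-\int_0^1(\beta_\tau-\beta)(A(x))\rmd x\to0 .
\]
The last integral is bounded below by a positive constant. This
follows from Lemma \ref{strict} and the compactness of ${\cal Z}$,
because $\beta(A(x))\geq1/j$ on a set whose measure is bounded below.
On the other hand, an integration by parts in Duhamel's formula for
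$\tilde U-U$ shows that $\tilde F-F\to0$ locally uniformly. Along a
subsequence $F$ and $\tilde F$ have a common entire limit, while $W$
and $\tilde W$ have different limits $W_1$ and $W_2$. The function $M$
of the limit satisfies both $M(r)=W_1r+o(r)$ and $M(r)=W_2r+o(r)$.
This contradiction proves the claim.

Now let $Q=\sum_{j\geq1}\epsilon_j2^{-j}e_{l_j}$, where $\epsilon_j$
is uniform in $\{0,1\}$, $l_j$ is uniform in $\{1,\ldots,\ell_j\}$,
and all of these variables are independent. The law of $Q$ has compact
support in $\cX^0$. Suppose that the event $A_0+Q\in\cS_k$ has
positive probability for some $A_0$ and $k$. Its conditional
probability, given all the variables except $\epsilon_j,l_j$,
converges in $L^1$ to its indicator function as $j\to\infty$; one sees
this by approximating it by events which involve finitely many
variables. For some $j\geq k$ and some values of the other variables,
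this conditional probability therefore exceeds $3/4$. Let $A$ be the
corresponding value of $A_0+Q$ with $\epsilon_j=0$. Then $A\in\cS_j$,
and $A+2^{-j}e_l\in\cS_j$ for more than half of the $l\leq\ell_j$.
This contradicts the claim, so every $\cS_k$ is shy.

\section{Smooth and Analytic Coefficients}

Suppose that $A$ is $C^1$ near an interior point $x_0$ of a piece, and
that the eigenvalues of $B(x_0)$ are distinct with no three collinear.
The edges of $K_p(x_0)$ are then the differences $e=\lam_j-\lam_l$ for
which exactly $p-1$ eigenvalues lie strictly to the right of the
directed line from $\lam_l$ to $\lam_j$. The same list of pairs serves
for all matrices near $B(x_0)$. We call $x_0$ a {\it twist point} if
\[
\vartheta(x):=\sum_e|e(x)|\,\frac{\rm d}{{\rm d}x}\arg e(x)
\]
is non-zero at $x_0$. Given $B(x_0)$, the number $\vartheta(x_0)$ is a
real linear function of $B'(x_0)$, and it equals $b(x_0)>0$ when
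$B'=iB$. So $x_0$ is a twist point for Lebesgue almost every value of
$(A(x_0),A'(x_0))$.

\begin{theorem}\label{analytic}
Let $A\in\cE^0$ have a twist point $x_0$.
\begin{itemize}
\item[(i)] If $A$ is real analytic near $x_0$, then
$\limsup M(r)/r<W$, and (\ref{weyl}) is false.
\item[(ii)] If $A\in\cE^\infty$ has simple eigenvalues for all $x$,
then $N(E)-WE$ is unbounded.
\end{itemize}
\end{theorem}

\Proof Extend $B$ to a complex neighbourhood of $x_0$. In case (i) we
take the holomorphic extension. In case (ii) we take an almost
analytic one, that is, a smooth extension with
$\bar\partial B=O(|{\rm Im}\,\zeta|^k)$ for every $k$,
\cite[Chapter 8]{ds}. Let $\chi$ be a smooth real function supported
near $x_0$ with $\int\chi\vartheta>0$. Put $\gam(x,t)=x+it\chi(x)$ and
$B_t(x)=\gam_xB(\gam)$, and attach the subscript $t$ to the quantities
associated with $B_t$. We have $|\gam_x|=1+O(t^2)$, and each edge for
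$B(\gam)$ has length
\[
|e+it\chi e'|+O(t^2)=|e|\,\big(1-t\chi\,(\arg e)'\big)+O(t^2).
\]
Hence $W_t\leq W-ct$ for small $t>0$, where $c>0$. In case (i) the
deformation of the contour does not change $F$, so (\ref{upper})
applied to $B_t$ proves the assertion.

In case (ii) put $Y=\Lambda^pU_t$ and
$Z=\partial_tY-z(\partial_t\gam)B^{(p)}(\gam)Y$. Then $Z=0$ at $x=0$,
$Z=\partial_tY$ at $x=1$, and
\[
\partial_xZ=zB_t^{(p)}Z+z\big(\gam_x\partial_t\bar\gam
-\bar\gam_x\partial_t\gam\big)(\bar\partial B^{(p)})(\gam)\,Y .
\]
Lemma \ref{simple} with $s=1$ applies to $B_t$ uniformly for small
$t$, and $|H_t(z)-H(z)|\leq Ctr$, where $r=|z|$. Duhamel's formula
gives
\[
\|\partial_tY(1)\|\leq C_k\,r\,t^k\rme^{H(z)+Ctr}
\]
for every $k$. Fix $a>0$, integrate from $0$ to $t=ar^{-1}\log r$, and
choose $k$ large in terms of $a$. For large $r$ we obtain
$\|\Lambda^pU(z,1)\|\leq C\rme^{H_t(z)}$, and so
$M(r)\leq Wr-ca\log r+C$. Since $a$ is arbitrary, (\ref{jensen}) rules
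out a bounded remainder.

\begin{note}
If $\sum|j|\sig_j<\infty$ then $(Q(x_0),Q'(x_0))$ has an absolutely
continuous distribution. With the last part of Theorem \ref{holder}
this shows that (ii) applies to almost every $A\in\cE^\infty$. If
$A_0$ is analytic and $\sig_j$ decays exponentially, then (i) applies
to $A_0+Q$ almost surely. The hypothesis $\log\sig_j=o(|j|)$ in
Theorem \ref{main} therefore cannot be weakened to
$\log\sig_j=O(|j|)$.
\end{note}

\begin{note}
We have not found the best remainder in the smoother classes. In
particular we do not claim that the exponent in Theorem \ref{holder}
is optimal, and we have not decided whether the remainder is unbounded
for almost every $A\in\cE^s$ when $1\leq s<\infty$.
\end{note}

\section{Baire Category}

Analytic coefficients are dense, but the deficit in Theorem
\ref{analytic}(i) may shrink with the domain of analyticity. A
category argument needs a dense set on which the deficit is locally
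bounded below, and we construct one by Darboux transformations.

Let $I$ be a closed interval and let
$D={\rm diag}(\lam_1,\ldots,\lam_n)$ be smooth on $I$. We assume that
for some $\omega\in\C$
\begin{equation}
\Re\omega(\lam_j(x)-\lam_l(x))\neq0\qquad(x\in I,\ j\neq l).\label{sep}
\end{equation}
Fix $1\leq s<\infty$, and let $\cG$ be the connected open set of
everywhere invertible functions in $C^s(I,\C^{n\times n})$. For
$V\in\cG$ we put $B=VDV^{-1}$, and we normalize $U(z,x)$ at the left
end of $I$. We say that $V$ is {\it decoupled} if it is smooth and
\[
U_I=R_1(z)\exp\Big(z\int_ID\Big)R_2(z),
\]
where $R_1,R_2$ are rational and bounded at infinity. Every constant
$V$ is decoupled. The following transformation is the dressing of
Zakharov and Shabat, \cite{zs,tu}, normalized at $z=0$.

\begin{lemma}\label{darboux}
Let $\Pi_0$ be a projection on $\C^n$ and let $\zeta\neq0$. For small
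$t\in\C$ put $\zeta_t=\zeta/(1+t)$, and let $\Pi(x)$ be the projection
with range $U(\zeta_t,x){\rm Ran}\,\Pi_0$ and kernel
$U(\zeta,x){\rm Ker}\,\Pi_0$. If $V$ is decoupled then so is
$\cT_tV:=(\Id+t\Pi)V$.
\end{lemma}

\Proof Put $\Pi_1=\Id-\Pi$. Differentiating the conditions on the
range and kernel gives $\Pi'=\zeta_t\Pi_1B\Pi-\zeta\Pi B\Pi_1$. Define
\[
R(z,x)=\Pi_1(x)+\frac{1-z/\zeta_t}{1-z/\zeta}\,\Pi(x).
\]
Computing the four blocks separately, we find that
\begin{align*}
(R'+zRB)R^{-1}&=z\big(\Pi B\Pi+\Pi_1B\Pi_1+(1+t)\Pi B\Pi_1
+(1+t)^{-1}\Pi_1B\Pi\big)\\
&=z(\Id+t\Pi)B(\Id+t\Pi)^{-1}.
\end{align*}
Thus $RU$ solves the equation associated with $\cT_tV$. Both $R$ and
$R^{-1}$ are rational in $z$ and bounded at infinity.

\begin{lemma}\label{span}
Let $V\in\cG$. The functions $U(\zeta,x)\Pi_0U(\zeta,x)^{-1}$, with
$\zeta$ and $\Pi_0$ as above, together with the functions
$V\Theta V^{-1}$, with $\Theta$ smooth and diagonal, span a dense
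subspace of $C^s(I,\C^{n\times n})$.
\end{lemma}

\Proof Let $\cL$ be a continuous linear functional which annihilates
all of these functions. Since projections span the matrices, $\cL$
annihilates every solution of $\psi'=z[B,\psi]$. For
$\varphi\in C^{s-1}$ we may therefore define $g_\varphi(z)=\cL(\psi)$,
where $\psi$ is any solution of
\begin{equation}
\psi'=z[B,\psi]+\varphi .\label{inhom}
\end{equation}
Taking the solution which vanishes at the left end of $I$ shows that
$g_\varphi$ is entire of exponential type, and that its Taylor
coefficients $G_k(\varphi)$ are continuous linear functionals on
$C^{s-1}$.

Condition (\ref{sep}) holds for four directions $\pm\omega_1$,
$\pm\omega_2$, where $\omega_1/\omega_2$ is not real. Let $z$ be large
and on one of these rays. With $\psi=VXV^{-1}$ and $P=V^{-1}V'$,
equation (\ref{inhom}) becomes
\[
X'=z[D,X]-[P,X]+V^{-1}\varphi V .
\]
We integrate each off-diagonal entry from the end of $I$ away from
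which its exponential factor decays, and each diagonal entry from the
left. This gives an integral equation $X={\cal K}X+X_0$ in $C^0$, with
$\cal K$ and $X_0$ bounded uniformly in $z$. The off-diagonal part of
${\cal K}X$ is $O(\|X\|/|z|)$, and its diagonal part depends only on
the off-diagonal part of $X$. Hence $\|{\cal K}^2\|=O(1/|z|)$, and
(\ref{inhom}) has a solution which is bounded uniformly in $z$. By the
equation its $C^s$ norm is $O(|z|^s)$. The Phragm\'en--Lindel\"of
principle now shows that $g_\varphi$ is a polynomial of degree at most
$s$.

For every $\psi\in C^s$ and every $z$ we have
\begin{equation}
\cL(\psi)=g_{\psi'}(z)-z\,g_{[B,\psi]}(z).\label{ident}
\end{equation}
If $\cL\neq0$ then there is a largest $k$ with $G_k\neq0$. The
coefficient of $z^{k+1}$ in (\ref{ident}) gives $G_k([B,\psi])=0$. So
$G_k(VXV^{-1})=0$ for all off-diagonal $X\in C^s$, and by continuity
for all off-diagonal $X\in C^{s-1}$. Next put $\psi=V\Theta V^{-1}$ in
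(\ref{ident}). This gives $G_k(\psi')=0$, where
$\psi'=V(\Theta'+[P,\Theta])V^{-1}$. Since $[P,\Theta]$ is
off-diagonal and $\Theta'$ is an arbitrary smooth diagonal function,
we conclude that $G_k=0$. This contradiction shows that $\cL=0$.

\begin{lemma}\label{dense}
The decoupled functions are dense in $\cG$.
\end{lemma}

\Proof Let $\cR$ be their closure in $\cG$. The map
$(t,V)\mapsto\cT_tV$ is holomorphic near $\{0\}\times\cG$ and
preserves $\cR$. At $t=0$ it is the identity, and its $t$-derivative
is $U(\zeta,\cdot)\Pi_0U(\zeta,\cdot)^{-1}V$. The maps
$V\mapsto V\rme^{t\Theta}$ do not change $B$, so they also preserve
$\cR$. Composing finitely many of these maps, with parameters
proportional to $t$, and using Lemma \ref{span}, we see that for every
$V\in\cR$ and a dense set of $X\in C^s$ there is a curve
$V_t=V+tX+o(t)$ in $\cR$.

Since $\cG$ is connected, it suffices to prove that $\cR$ is open. Let
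$V_0\in\cR$, let $\cal B$ be a closed ball in $\cG$ with centre $V_0$
and radius $\rho$, and let $\|V_1-V_0\|<\rho/2$. Put
$f(V)=\|V-V_1\|$. Ekeland's principle \cite{eke}, in the complete
metric space $\cR\cap{\cal B}$, provides $V$ such that
$f(V)\leq f(V_0)$ and
\[
f(\tilde V)\geq f(V)-\|\tilde V-V\|/2\qquad(\tilde V\in\cR\cap{\cal B}).
\]
This $V$ is an interior point of $\cal B$. If $f(V)>0$, choose a curve
as above with $\|X-(V_1-V)\|\leq f(V)/4$. For small $t>0$ we have
\[
f(V_t)\leq f(V)-\tfrac34tf(V)+o(t),\qquad
\|V_t-V\|/2\leq\tfrac58tf(V)+o(t),
\]
which is a contradiction. Hence $V_1=V\in\cR$.

\begin{theorem}\label{baire}
For each $s=0,1,\ldots,\infty$ there is a residual set of $A\in\cE^s$
for which
\[
\liminf_{E\to\infty}\frac{N(E)}E<W\leq\limsup_{E\to\infty}\frac{N(E)}E .
\]
\end{theorem}

\Proof For each $j$, the set of $A$ such that $M(r)>(W-1/j)r$ for some
$r>j$ is open, and it is dense by Theorem \ref{main}. So
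$\limsup M(r)/r\geq W$ on a residual set. By (\ref{jensen}) it remains
to prove that $\liminf M(r)/r<W$ on a residual set.

The coefficients in $\cE^\infty$ which have a twist point are dense in
$\cE^s$. Given one of them, choose an interval $I$ around the twist
point $x_0$ so short that (\ref{sep}) holds for some $\omega$. Put
\[
\Gamma:=\frac1{2\pi}\int_0^{2\pi}\Big(\int_I\max_{|J|=p}\Re\rme^{i\theta}\lam_J\rmd x
-\max_{|J|=p}\int_I\Re\rme^{i\theta}\lam_J\rmd x\Big)\rmd\theta .
\]
The expression in brackets is continuous and non-negative. Some edge
of $K_p(x)$ has $(\arg e)'\neq0$ at $x_0$. For the $\theta$ at which
the two ends of this edge are maximal at $x_0$, the maximizing set $J$
changes as $x$ passes $x_0$. Hence $\Gamma>0$. There are therefore
$\eta>0$ and a neighbourhood $\cU$ of the given coefficient in $\cE^s$
throughout which (\ref{sep}) holds and $\Gamma>2\eta$.

Let $A\in\cU\cap\cE^\infty$, and write $B=VDV^{-1}$ on $I$. By Lemma
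\ref{dense} we can approximate $V$, in any $C^k$ norm, by a decoupled
function. The resulting change of $A$ on $I$ extends to a small smooth
change on the piece containing $I$, by Seeley's extension theorem
\cite{see}. It follows that the coefficients which are decoupled on
$I$ are dense in $\cU$. For these
\[
\log\|\Lambda^pU_I\|\leq\max_{|J|=p}\int_I\Re z\lam_J\rmd x+O(1)
\]
as $z\to\infty$. Using Lemma \ref{frozen} outside $I$, and then
(\ref{ext}), we obtain $M(r)\leq(W-\Gamma)r+o(r)$.

Thus, for each $j$, the open set of $A\in\cU$ such that
$M(r)<(W-\eta)r$ for some $r>j$ is dense in $\cU$. Consequently
$\liminf M(r)/r\leq W-\eta$ on a residual subset of $\cU$. Countably
many such sets $\cU$ cover a dense open subset of $\cE^s$, and the
theorem follows.

\begin{thebibliography}{99}

\bibitem{bl} G D Birkhoff and R E Langer: The boundary problems and
developments associated with a system of ordinary linear differential
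equations of the first order. Proc. Amer. Acad. Arts Sci. 58 (1923)
51--128.

\bibitem{bm} W Bordeaux Montrieux: Loi de Weyl presque s\^ure pour un
syst\`eme diff\'erentiel en dimension 1. arXiv:0903.0846.

\bibitem{bms} W Bordeaux Montrieux and J Sj\"ostrand: Almost sure Weyl
asymptotics for non-self-adjoint elliptic operators on compact
manifolds. arXiv:0903.2937.

\bibitem{bg} Yu A Brudnyi and M I Ganzburg: On an extremal problem for
polynomials in $n$ variables. Math. USSR Izv. 7 (1973) 345--356.

\bibitem{chr} J P R Christensen: On sets of Haar measure zero in
abelian Polish groups. Israel J. Math. 13 (1972) 255--260.

\bibitem{dav} E B Davies: Eigenvalues of an elliptic system. Math. Z.
243 (2003) 719--743. Statement numbers refer to the preprint of August
2001, arXiv:math/0108063.

\bibitem{ds} M Dimassi and J Sj\"ostrand: Spectral Asymptotics in the
Semi-Classical Limit. Cambridge Univ. Press, 1999.

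\bibitem{eke} I Ekeland: On the variational principle. J. Math. Anal.
Appl. 47 (1974) 324--353.

\bibitem{hag} M Hager: Instabilit\'e spectrale semiclassique
d'op\'erateurs non-autoadjoints II. Ann. Henri Poincar\'e 7 (2006)
1035--1064.

\bibitem{hsy} B R Hunt, T Sauer and J A Yorke: Prevalence: a
translation-invariant `almost every' on infinite-dimensional spaces.
Bull. Amer. Math. Soc. 27 (1992) 217--238.

\bibitem{lm} A A Lunyov and M M Malamud: On the completeness and Riesz
basis property of root subspaces of boundary value problems for first
order systems and applications. arXiv:1401.2574.

\bibitem{rom} R Romanov: Canonical systems and de Branges spaces.
arXiv:1408.6022.

\bibitem{see} R T Seeley: Extension of $C^\infty$ functions defined in
a half space. Proc. Amer. Math. Soc. 15 (1964) 625--626.

\bibitem{sj1} J Sj\"ostrand: Eigenvalue distribution for
non-self-adjoint operators with small multiplicative random
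perturbations. arXiv:0802.3584.

\bibitem{sj2} J Sj\"ostrand: Some results on non-self-adjoint
operators, a survey. arXiv:0804.3701.

\bibitem{tu} C-L Terng and K Uhlenbeck: B\"acklund transformations and
loop group actions. Comm. Pure Appl. Math. 53 (2000) 1--75.

\bibitem{zs} V E Zakharov and A B Shabat: Integration of nonlinear
equations of mathematical physics by the method of inverse scattering
II. Funct. Anal. Appl. 13 (1979) 166--174.

\end{thebibliography}
\end{document}
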